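\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ee}{\mathrm{e}}

\title[Liouville type theorems beyond Galdi's exponent]{Streamline estimates and Liouville type theorems beyond Galdi's exponent for the 3D axisymmetric stationary Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known Lebesgue and pointwise velocity criteria in the stationary Liouville problem stop, up to logarithms, at $L^{9/2}$ and $|x|^{-2/3}$. We prove two results for axisymmetric flows with arbitrary swirl that vanish at infinity.\\
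(i). If the meridional streamlines have linear length growth, then each of the following conditions forces $u\equiv0$:
\[
(\mathrm a).\ u\in L^s,\ s<\tfrac{14}3;\qquad
(\mathrm b).\ |u|\lesssim|x|^{-\alpha},\ \alpha>\tfrac35;\qquad
(\mathrm c).\ |\omega|\lesssim|x|^{-3/2}(\log|x|)^{-\gamma},\ \gamma>\tfrac12 .
\]
No bound on the Dirichlet integral is assumed, and (c) covers every bound of this form that makes it finite. The hypothesis on the streamlines holds whenever $u_r$ and $u_z$ change sign a bounded number of times along coordinate lines.\\
(ii). With no hypothesis on the streamlines, a $D$-solution is trivial if its head pressure satisfies $|Q|\lesssim|x|^{-4/3}$ or $|\nabla Q|\lesssim|x|^{-13/6}$.\\
The unconditional Liouville problem is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and previous results}

This paper concerns smooth solutions in $\R^3$ of the system
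\begin{equation}\label{eq:NS}
\left\{
\begin{aligned}
-\Delta u+(u\cdot\nabla)u+\nabla p&=0,\\
\diver u&=0,\\
\lim_{|x|\to\infty}u(x)&=0.
\end{aligned}
\right.
\end{equation}
We write $\omega=\curl u$ for the vorticity and $Q=p+\frac12|u|^2$ for the head pressure. Solutions with $\nabla u\in L^2(\R^3)$, the class introduced by Leray \cite{L1933}, are known as $D$-solutions. They belong to $L^6(\R^3)$, and the Liouville problem is to decide whether they all vanish.

Galdi \cite[Theorem X.9.5]{G2011} showed that $u\equiv0$ if $u\in L^{9/2}(\R^3)$. This exponent corresponds to the rates $|x|^{-2/3}$ for $u$ and $|x|^{-5/3}$ for $\omega$, whereas the Dirichlet integral corresponds to $|x|^{-1/2}$ and $|x|^{-3/2}$. Chae--Wolf \cite{CW2016} gained a logarithm in Galdi's condition. Seregin \cite{S2016} treated $L^6\cap BMO^{-1}$, and Kozono--Terasawa--Wakasugi \cite{KTW2017} treated $\omega=o(|x|^{-5/3})$.

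On the side of the vorticity, part of the gap was closed recently. Wu \cite{Wu2026} passed the exponent $\frac53$, and Lee \cite{Lee2026} and Zhang \cite{Zh2026} reached $\omega=o(|x|^{-8/5})$. Zhang also covers $\omega\in L^{15/8}$. On the side of the velocity, Lee \cite{Lee2026} allows $D$-solutions with $|u|\lesssim|x|^{-2/3}(\log|x|)^{1/3}$, but the power has not moved. As Wu \cite{Wu2026} points out, no theorem is known under the sole condition $u\in L^s$ with a fixed $s>\frac92$.

A third group of criteria involves the head pressure; see Chae \cite{C2021,C2026}. For $D$-solutions, Kozono--Terasawa--Wakasugi \cite{KTW2026} proved triviality if $|\nabla Q|\lesssim|x|^{-5/2}$. Lee \cite{Lee2026} proved it if $|\nabla Q|\lesssim|x|^{-9/4}$ or $|p|\lesssim|x|^{-4/3}$, in both cases with some logarithmic room.

For axisymmetric flows without swirl, the problem was solved by Koch--Nadirashvili--Seregin--\v Sver\'ak \cite{KNSS2009} and by Korobkov--Pileckas--Russo \cite{KPR2015}. With swirl it is open. Sufficient conditions were given by Chae--Weng \cite{CWeng2016}, and a priori decay in the distance $r$ from the axis was studied in \cite{CJ2009,W2018,CPZ2020,WY2026}. Wang \cite{W2019} and Zhao \cite{Z2019} proved that axisymmetric $D$-solutions vanish if $u$ decays at a power of $r$ greater than $\frac23$, or $\omega$ at a power greater than $\frac53$. Wang--Yang \cite{WY2026} reached these two powers up to a logarithm and removed the symmetry assumption.

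That last result is our starting point. It shows that axisymmetry plays no role at Galdi's scaling, and so raises the question of whether axisymmetry can be used to go beyond that scaling.

\subsection{Main results and ideas}

For an axisymmetric solution $u=u_re_r+u_\theta e_\theta+u_ze_z$, let
\[
\psi(r,z):=\int_0^r\tau\,u_z(\tau,z)\,d\tau
\]
be the Stokes stream function. Its level curves in the half-plane $\{r>0\}$ are the meridional streamlines. We measure their length by
\begin{equation}\label{eq:ell}
\ell(R):=\operatorname*{ess\,sup}_{c\in\R}\ \mathcal H^1\bigl(\{(r,z):r>0,\ r^2+z^2<R^2,\ \psi(r,z)=c\}\bigr).
\end{equation}
This quantity depends only on the shape of the streamlines. It does not restrict the speed along them, and it does not involve the swirl.

The first theorem goes beyond Galdi's scaling by a power.

\begin{Thm}\label{thm:main}
Let $u$ be a smooth axisymmetric solution of \eqref{eq:NS}. Suppose that, for some $0\leq\sigma<1$,
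\begin{equation}\label{eq:length}
\ell(R)\leq CR^{1+\sigma},\qquad R\geq1.
\end{equation}
Then $u\equiv0$ under any one of the following conditions:
\begin{itemize}
\item[\textup{(a)}] $u\in L^s(\R^3)$ for some $1\leq s<\dfrac{14}{3+4\sigma}$;
\item[\textup{(b)}] $|u(x)|\leq C(1+|x|)^{-\alpha}$ for some $\alpha>\dfrac{3+2\sigma}{5}$;
\item[\textup{(c)}] $\displaystyle\int_1^\infty\rho^{2+\sigma}\sup_{|x|\geq\rho}|\omega(x)|^2\,d\rho<\infty$.
\end{itemize}
\end{Thm}

The main case $\sigma=0$ can be recognized from the signs of the velocity components.

\begin{Cor}\label{cor:signs}
Let $u$ be a smooth axisymmetric solution of \eqref{eq:NS}. Suppose that there is an integer $N$ such that each of the functions $r\mapsto u_z(r,z)$ and $z\mapsto u_r(r,z)$ changes sign at most $N$ times. Then $u\equiv0$ if $u\in L^s(\R^3)$ for some $1\le s<\frac{14}3$, or if, for large $|x|$,
\[
|u(x)|\leq\frac{C}{|x|^{\alpha}}\ \text{ with }\alpha>\frac35,
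\qquad\text{or}\qquad
|\omega(x)|\leq\frac{C}{|x|^{3/2}(\log|x|)^{\gamma}}\ \text{ with }\gamma>\frac12 .
\]
\end{Cor}

\begin{Rem}
For $\sigma=0$, the exponents of \cite{G2011,Lee2026,Zh2026} change as follows:
\[
\frac92\longrightarrow\frac{14}3,\qquad \frac23\longrightarrow\frac35,\qquad \frac85\longrightarrow\frac32 .
\]
Condition (c) then says only that $|\omega|$ has a radially decreasing majorant in $L^2(\R^3)$. For such flows, no gap in the exponent remains between the vorticity criterion and the Dirichlet integral. The gain persists for small $\sigma>0$. For instance, (b) admits some $\alpha<\frac23$ for every $\sigma<\frac16$.
\end{Rem}

The second theorem makes no assumption on the streamlines. The pressure is normalized to vanish at infinity.

\begin{Thm}\label{thm:head}
Let $u$ be a smooth axisymmetric $D$-solution of \eqref{eq:NS}. If, for $|x|\geq1$, either
\begin{equation}\label{eq:Q-decay}
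|Q(x)|\leq C|x|^{-4/3}
\end{equation}
or
\begin{equation}\label{eq:gradQ-decay}
|\nabla Q(x)|\leq C|x|^{-13/6},
\end{equation}
then $u\equiv0$.
\end{Thm}

\begin{Rem}
Since $Q\leq0$, one has $|p|=|Q|+\frac12|u|^2$. The condition $|p|\lesssim|x|^{-4/3}$ of \cite{Lee2026} therefore consists of \eqref{eq:Q-decay} together with $|u|\lesssim|x|^{-2/3}$. In the axisymmetric class, Theorem \ref{thm:head} removes the condition on the velocity. It also lowers the exponent for $\nabla Q$ from $\frac94$ to $\frac{13}6$.
\end{Rem}

\begin{Rem}
These results fall short of the axisymmetric Liouville conjecture. We do not know how to remove \eqref{eq:length} from Theorem \ref{thm:main}, and even for $\sigma=0$ we do not reach $u\in L^6$. Our pointwise conditions are also stated in terms of $|x|$, so they do not contain the cylindrical criteria of \cite{W2019,Z2019,WY2026}.
\end{Rem}

The proofs start from the fact that $\Phi=-Q$ is a nonnegative solution of $-\Delta\Phi+u\cdot\nabla\Phi=|\omega|^2$. If $u\not\equiv0$, a fixed positive flux of $\Phi$ must cross every large sphere. Galdi's exponent arises when this flux is allowed to use the whole sphere. In an axisymmetric flow, however, $\Phi$ moves from one stream surface to another only by diffusion.

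The following heuristic computation is not used in the proofs, but it explains the exponent $\frac35$. Suppose that the speed at distance $R$ is about $U$. Then the flux stays in a layer $|\psi|\lesssim(UR^3)^{1/2}$, while the full range of $\psi$ is $UR^2$. As $\Phi\lesssim U^2$, the layer carries a flux of at most $U^{5/2}R^{3/2}$, in place of $U^3R^2$.

For parts (a) and (b), we replace $\Phi$ by a minorant $G$ with a compactly supported source. We then use a cut-off that depends on $G$ and $\psi$ together, whose transition region is $G\sim|\psi|^{-1/\lambda}$ with $\lambda<1$. The term produced by the dependence on $G$ has a favorable sign and absorbs the mixed term. This leads to Proposition \ref{prop:key}, which bounds the total source by an integral containing no derivative of $G$ or of $u$. For part (c) and for Theorem \ref{thm:head}, a cut-off in $\psi$ alone is enough. In the latter, the Dirichlet integral supplies an averaged substitute for \eqref{eq:length}.

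Several ingredients are classical. The maximum principle for the head pressure was exploited by Gilbarg--Weinberger \cite{GW1978} and Amick \cite{A1988}. Truncations and level sets of $Q$ are used in \cite{CW2016,C2026,Wu2026,Lee2026,Zh2026}. Eliminating convection by integrating between streamlines is the device behind the Prandtl--Batchelor theorem \cite{B1956}. The confinement of a diffusing scalar to a thin layer in the stream function is familiar from cellular flows; see \cite{NPR2005}.

\subsection{Notation and organization}

We write $x=(x',z)$ and $r=|x'|$, and denote the meridional velocity by $b:=u_re_r+u_ze_z$. Let
\[
B_R:=\{|x|<R\},\qquad A_R:=B_{2R}\setminus B_R,\qquad \LL:=-\Delta+u\cdot\nabla .
\]
Fix a radial $\varphi\in C_c^\infty(B_2)$ with $0\leq\varphi\leq1$ and $\varphi=1$ on $B_1$, and put $\varphi_R(x):=\varphi(x/R)$. Then $u\cdot\nabla\varphi_R=b\cdot\nabla\varphi_R$. The Riesz transforms are denoted by $\mathcal R_i$. Constants written as $C$, or implicit in $\lesssim$ and $\sim$, may depend on the solution and on the fixed exponents. They do not depend on radii, dyadic indices or the parameters $M$, $W$, $\delta$, unless this is indicated.

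Section \ref{sec:prelim} contains the estimates for the head pressure, its minorant and the stream function. Section \ref{sec:velocity} proves the streamline inequality and parts (a) and (b) of Theorem \ref{thm:main}. Section \ref{sec:vorticity} proves part (c), Corollary \ref{cor:signs} and Theorem \ref{thm:head}. Two potential estimates are deferred to Appendix \ref{sec:appendix}.

\section{Preliminaries and key estimates}\label{sec:prelim}

\subsection{The head pressure}

A smooth solution of \eqref{eq:NS} is bounded. By interior estimates for the Stokes system, $\nabla u$, $\nabla^2u$ and $\nabla p$ are bounded as well; see \cite[Chapter IV]{G2011} or \cite[Lemma 2.1]{WY2026}. If $\omega\equiv0$, then $u$ is harmonic and hence zero. The next two lemmas are standard, and we include their short proofs.

\begin{Lem}\label{lem:pressure}
Let $u$ be a smooth solution of \eqref{eq:NS} with $u\in L^{2q}(\R^3)$ for some $1<q<\infty$. After adding a constant to $p$, one has $p=\sum_{i,j}\mathcal R_i\mathcal R_j(u_iu_j)$. The function $\Phi:=-Q$ belongs to $L^q(\R^3)$, tends to zero at infinity, and satisfies
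\begin{equation}\label{eq:Phi}
\nabla\Phi=\curl\omega-u\times\omega,\qquad \LL\Phi=|\omega|^2,\qquad \Phi\geq0 .
\end{equation}
\end{Lem}

\begin{proof}
Let $P=\sum_{i,j}\mathcal R_i\mathcal R_j(u_iu_j)\in L^q$. The field $\nabla(p-P)=\Delta u-\diver(u\otimes u)-\nabla P$ is harmonic, and it is a sum of derivatives of functions in $L^q$ or $L^{2q}$. Averaging it against a radial mollifier whose radius tends to infinity shows that it vanishes. So we may take $p=P$. Since $p\in L^q$ and $\nabla p$ is bounded, $p$ tends to zero at infinity.

The first identity in \eqref{eq:Phi} is the momentum equation. It gives $u\cdot\nabla\Phi=u\cdot\curl\omega$ and $-\Delta\Phi=|\omega|^2-u\cdot\curl\omega$, whose sum is the second identity. The maximum principle yields $\Phi\geq0$.
\end{proof}

\begin{Lem}\label{lem:levels}
Let $v\geq0$ be smooth and tend to zero at infinity. Suppose that $\LL v=h$ with $0\leq h\in L^1(\R^3)$. Then
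\[
\int_{\{v\leq t\}}|\nabla v|^2\,dx\leq t\int_{\R^3}h\,dx,\qquad t>0 .
\]
\end{Lem}

\begin{proof}
For $0<t'<t$, test the equation with the compactly supported function $\min\{(v-t')_+,t-t'\}$. The drift term vanishes because $\diver u=0$. Hence $\int_{\{t'<v<t\}}|\nabla v|^2\leq t\int h$. Let $t'\to0$, and recall that $\nabla v=0$ almost everywhere on each level set of $v$.
\end{proof}

\subsection{A minorant of the head pressure}

The function $\Phi$ may have local maxima arbitrarily far from the origin. We therefore pass to a smaller function that has none.

\begin{Lem}\label{lem:G}
Let $u\not\equiv0$ be a smooth axisymmetric solution of \eqref{eq:NS} with $u\in L^{2q}(\R^3)$ for some $1<q<3$. There are smooth axisymmetric functions $G$ and $h$, with $h\geq0$ compactly supported, such that
\[
\LL G=h,\qquad 0<G\leq\Phi,\qquad \kappa:=\int_{\R^3}h\,dx>0 .
\]
Moreover,
\begin{equation}\label{eq:G-viscous}
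\lim_{R\to\infty}\frac1R\int_{A_R}|\nabla G|\,dx=0,
\end{equation}
and, everywhere in $\R^3$,
\begin{equation}\label{eq:G-pointwise}
r^2G^{(q+1)/2}\leq C,\qquad |x|\,G^q\leq C .
\end{equation}
\end{Lem}

\begin{proof}
Choose $R_0\geq1$ and a radial $\chi\in C_c^\infty(B_{R_0})$ with $0\leq\chi\leq1$ and $h:=\chi|\omega|^2\not\equiv0$. Let $G_n$ solve $\LL G_n=h$ in $B_n$ with zero boundary values. By uniqueness $G_n$ is axisymmetric, and by the maximum principle $0\leq G_n\leq G_{n+1}\leq\Phi$ in $B_n$. Interior estimates show that $G:=\lim G_n$ is a smooth solution of $\LL G=h$. It is positive by the strong maximum principle. Since $G\leq\Phi$, it lies in $L^q$ and tends to zero at infinity.

\smallskip
\noindent\underline{\textbf{Proof of \eqref{eq:G-viscous}.}}
Fix $\nu$ with $q/3<\nu<1$. By Lemma \ref{lem:levels}, the integral of $G^{-\nu}|\nabla G|^2$ over $\{t/2<G\leq t\}$ is at most $Ct^{1-\nu}$. Since $G$ is bounded, summing over dyadic $t$ gives $\int G^{-\nu}|\nabla G|^2<\infty$. By the Cauchy--Schwarz and H\"older inequalities,
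\[
\Bigl(\int_{A_R}|\nabla G|\,dx\Bigr)^2\lesssim\int_{A_R}G^\nu\,dx\lesssim R^{3-3\nu/q}=o(R^2).
\]

\smallskip
\noindent\underline{\textbf{Proof of \eqref{eq:G-pointwise}.}}
Fix $x_0$, let $t=G(x_0)/2$, and let $U$ be the component of $\{G>t\}$ containing $x_0$. This set is bounded, and $G=t$ on its boundary. By the maximum principle, $U$ must meet $B_{R_0}$.

Suppose that $r_0:=|x_0'|\geq2R_0$. Since $U$ is connected, $r$ takes every value in $(r_0/2,r_0)$ on $U$. By axisymmetry, every vertical line with $r_0/2<|x'|<r_0$ contains a point where $G>t$. Since $G$ tends to zero along the line,
\[
\int_\R\mathbf 1_{\{t/2<G<t\}}|\partial_zG|\,dz\geq\frac t2 .
\]
Integrating in $x'$ and using Lemma \ref{lem:levels} and Chebyshev's inequality, we find
\[
t\,r_0^2\lesssim|\{G>t/2\}|^{1/2}(\kappa t)^{1/2}\lesssim t^{(1-q)/2}.
\]
This is the first bound in \eqref{eq:G-pointwise}.

Suppose next that $|x_0|\geq2R_0+8$. For every integer $k$ with $1\leq k\leq(|x_0|-R_0)/2$, choose $y_k\in U$ with $|y_k|=R_0+2k$. The unit balls centered at the points $y_k$ are disjoint, and $\LL G=0$ in the concentric balls of radius $2$. As $u$ is bounded, Harnack's inequality gives $G\gtrsim t$ on each unit ball. Thus $t^q|x_0|\lesssim\int G^q$, which is the second bound. In the remaining ranges of $r_0$ and $|x_0|$, both bounds hold because $G$ is bounded.
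\end{proof}

\subsection{Estimates between stream surfaces}

The formula $\psi(x)=|x'|^2\int_0^1\tau u_3(\tau x',z)\,d\tau$ shows that $\psi$ is smooth on $\R^3$ and vanishes on the axis. Incompressibility gives $\partial_r\psi=ru_z$ and $\partial_z\psi=-ru_r$. With $\omega_\theta=\partial_zu_r-\partial_ru_z$, it follows that
\begin{equation}\label{eq:psi}
u\cdot\nabla\psi=0,\qquad|\nabla\psi|=r|b|,\qquad(\partial_r^2+\partial_z^2)\psi=u_z-r\omega_\theta .
\end{equation}

\begin{Lem}\label{lem:coarea}
For every integrable Borel function $k:\R\to[0,\infty)$,
\[
\int_{B_R}k(\psi)\,|b|\,dx\leq2\pi\,\ell(R)\int_\R k(c)\,dc .
\]
\end{Lem}

\begin{proof}
By \eqref{eq:psi}, $|b|\,dx=|\nabla\psi|\,dr\,dz\,d\theta$. Apply the coarea formula in the $(r,z)$ half-plane.
\end{proof}

The next estimate replaces Lemma \ref{lem:coarea} when nothing is known about $\ell(R)$.

\begin{Lem}\label{lem:tube}
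Let $u$ be a smooth axisymmetric $D$-solution. There is a bounded function $\varepsilon(R)$, tending to zero as $R\to\infty$, such that
\[
\int_{B_R\cap\{|\psi|<W\}}r|b|^2\,dx\leq\varepsilon(R)\,WR^{3/2}
\qquad\text{for all }R\geq1,\ W>0 .
\]
\end{Lem}

\begin{proof}
Let $f=\max\{-W,\min\{\psi,W\}\}$, which vanishes on the axis. Integration by parts in the half-plane and \eqref{eq:psi} give
\[
\iint_{\{|\psi|<W\}}\varphi_R|\nabla\psi|^2\,dr\,dz
=-\iint f\bigl[\varphi_R(u_z-r\omega_\theta)+\nabla\varphi_R\cdot\nabla\psi\bigr]\,dr\,dz .
\]
Now $r|b|^2\,dx=|\nabla\psi|^2\,dr\,dz\,d\theta$ and $|\nabla\varphi_R\cdot\nabla\psi|\lesssim|u|$. Therefore
\[
\int_{B_R\cap\{|\psi|<W\}}r|b|^2\,dx\lesssim W\int_{B_{2R}}\Bigl(|\omega|+\frac{|u|}r\Bigr)dx .
\]
We have $\|r^{-1}\|_{L^{6/5}(B_{2R})}\sim|B_{2R}|^{1/2}\sim R^{3/2}$. For any fixed $\rho$, the last integral is thus at most
\[
C_\rho+CR^{3/2}\bigl(\|\omega\|_{L^2(\R^3\setminus B_\rho)}+\|u\|_{L^6(\R^3\setminus B_\rho)}\bigr).
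\]
Since $\rho$ is arbitrary, it is $o(R^{3/2})$.
\end{proof}

\section{A streamline inequality and the velocity criteria}\label{sec:velocity}

Throughout this section, $u\not\equiv0$ is a smooth axisymmetric solution that satisfies \eqref{eq:length} and lies in $L^{2q}(\R^3)$ for some $1<q<3$. We take $G$, $h$ and $\kappa$ from Lemma \ref{lem:G}, and set
\[
T(R):=\sup_{|x|\geq R}G(x).
\]

\subsection{The streamline inequality}

\begin{Prop}\label{prop:key}
Let $0<\lambda<1$, and assume that
\begin{equation}\label{eq:T-condition}
\lim_{R\to\infty}R^\sigma T(R)^{1-\lambda}=0 .
\end{equation}
For $M\geq1$, define
\[
w:=M(1+\psi^2)^{-1/(2\lambda)},\qquad E:=\{x\in\R^3:w<G<2w\}.
\]
Then, for all sufficiently large $M$,
\begin{equation}\label{eq:key}
\kappa\leq\frac1{\lambda^2}\int_E\frac{w\,r^2|b|^2}{1+\psi^2}\,dx .
\end{equation}
\end{Prop}

\begin{proof}
For $\tau\geq0$, let $\zeta(\tau)=\min\{1,(2-\tau)_+\}$ and $Z(\tau)=\int_0^\tau\zeta$. Define
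\[
\eta:=\zeta(G/w),\qquad F:=w\,Z(G/w).
\]
The function $\eta$ is locally Lipschitz and $F$ is $C^1$. By \eqref{eq:psi}, $u\cdot\nabla w=0$. Hence
\begin{equation}\label{eq:F}
u\cdot\nabla F=\eta\,u\cdot\nabla G,\qquad 0\leq F\leq\min\{G,2w\}.
\end{equation}
Take $M$ so large that $G\leq w$ on the support of $h$, and $R\geq1$ so large that $B_R$ contains this support. Then $\eta\varphi_Rh=h$. Testing $\LL G=h$ with $\eta\varphi_R$ and using \eqref{eq:F}, we obtain
\[
\kappa=\int\varphi_R\nabla G\cdot\nabla\eta\,dx+\int\eta\nabla G\cdot\nabla\varphi_R\,dx-\int F\,b\cdot\nabla\varphi_R\,dx=:J_1+J_2+J_3 .
\]

\noindent\underline{\textbf{Estimate of $J_1$.}}
We have $\nabla\eta=0$ almost everywhere outside $E$, and $\nabla\eta=-\nabla(G/w)$ on $E$. Completing the square gives, on $E$,
\[
\nabla G\cdot\nabla\eta=\frac1w\Bigl(-|\nabla G|^2+\frac Gw\nabla G\cdot\nabla w\Bigr)
\leq\frac{G^2}{4w^2}\,\frac{|\nabla w|^2}{w}\leq\frac{|\nabla w|^2}w .
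\]
Also $|\nabla w|\leq\lambda^{-1}w(1+\psi^2)^{-1/2}r|b|$. So $J_1$ is at most the right-hand side of \eqref{eq:key}, for every $R$.

\smallskip
\noindent\underline{\textbf{Estimates of $J_2$ and $J_3$.}}
By \eqref{eq:G-viscous}, $J_2\to0$ as $R\to\infty$. On $A_R$, \eqref{eq:F} gives $F\leq k(\psi)$, where
\[
k(c):=\min\{T(R),\,2M|c|^{-1/\lambda}\},\qquad \int_\R k(c)\,dc=C_\lambda M^\lambda T(R)^{1-\lambda}.
\]
The integral is finite because $\lambda<1$. Lemma \ref{lem:coarea} and \eqref{eq:length} now yield
\[
|J_3|\lesssim\frac{\ell(2R)}R\,M^\lambda T(R)^{1-\lambda}\lesssim M^\lambda R^\sigma T(R)^{1-\lambda}.
\]
By \eqref{eq:T-condition}, letting $R\to\infty$ with $M$ fixed proves \eqref{eq:key}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (a) and (b)}

In both cases we suppose that $u\not\equiv0$, and show that the right-hand side of \eqref{eq:key} tends to zero as $M\to\infty$. This contradicts $\kappa>0$.

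\begin{proof}[Proof of Theorem \ref{thm:main} \textup{(a)}]
Since $u$ is bounded and $\sigma<1$, we may increase $s$ and assume that $s=2q$ with
\[
1<q<\frac7{3+4\sigma}\leq\frac73 .
\]
Choose $\lambda:=\frac34(q-1)\in(0,1)$. By \eqref{eq:G-pointwise}, $T(R)\lesssim R^{-1/q}$. Moreover,
\[
\frac{1-\lambda}q=\frac{7-3q}{4q}>\sigma ,
\]
so \eqref{eq:T-condition} holds.

By the definition of $w$, we have $(1+\psi^2)^{-1}=(w/M)^{2\lambda}$. Also $w<G$ on $E$, and
\[
1+2\lambda=\frac{q+1}2+(q-1).
\]
The first bound in \eqref{eq:G-pointwise} therefore gives, on $E$,
\[
\frac{w\,r^2}{1+\psi^2}\leq M^{-2\lambda}r^2G^{1+2\lambda}\lesssim M^{-2\lambda}G^{q-1}.
\]
By Proposition \ref{prop:key} and H\"older's inequality,
\[
\kappa\lesssim M^{-2\lambda}\int_{\R^3}G^{q-1}|b|^2\,dx\leq M^{-2\lambda}\|G\|_{L^q}^{q-1}\|u\|_{L^{2q}}^2 .
\]
The right-hand side tends to zero as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \textup{(b)}]
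We may assume that $\alpha<1$. Since $\alpha>\frac35$, we have $u\in L^5(\R^3)$, so the setting of this section applies with $q=\frac52$. Fix $a$ with $\frac{3+2\sigma}5<a<\alpha$. Lemma \ref{lem:pressure} and Lemma \ref{lem:CZ}, applied to $u_iu_j$, give
\begin{equation}\label{eq:Gb}
G(x)\leq\Phi(x)\lesssim(1+|x|)^{-2a},\qquad|b(x)|\lesssim(1+|x|)^{-a}.
\end{equation}
Put $\mu:=\frac{3+\sigma-3a}{2a}>0$. The inequality $5a>3+2\sigma$ allows us to choose $\lambda$ with
\[
\mu<\lambda<1-\frac\sigma{2a}.
\]
The upper bound on $\lambda$ and \eqref{eq:Gb} imply \eqref{eq:T-condition}.

For $j\geq0$, define
\[
E_j:=E\cap\{2^j\leq(1+\psi^2)^{1/2}<2^{j+1}\},\qquad w_j:=M2^{-j/\lambda}.
\]
On $E_j$ we have $G>w\sim w_j$. By \eqref{eq:Gb}, every point of $E_j$ satisfies $1+|x|\leq R_j:=Cw_j^{-1/(2a)}$. In particular, $R_j\geq1$ if $E_j$ is nonempty, and $r^2|b|\lesssim R_j^{2-a}$ on $E_j$. For such $j$, Lemma \ref{lem:coarea} and \eqref{eq:length} give
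\begin{align*}
\int_{E_j}\frac{w\,r^2|b|^2}{1+\psi^2}\,dx
&\lesssim w_j2^{-2j}R_j^{2-a}\int_{B_{R_j}\cap\{|\psi|<2^{j+1}\}}|b|\,dx\\
&\lesssim w_j2^{-j}R_j^{3+\sigma-a}\sim2^{-j}w_j^{-\mu}.
\end{align*}
Summing over $j$ and using Proposition \ref{prop:key}, we arrive at
\[
\kappa\lesssim M^{-\mu}\sum_{j\geq0}2^{-j(1-\mu/\lambda)}\lesssim M^{-\mu}.
\]
Again the right-hand side tends to zero as $M\to\infty$.
\end{proof}

\section{Vorticity and head pressure criteria}\label{sec:vorticity}

We now work with $\Phi$ itself, and localize its equation between two stream surfaces.

\subsection{A localized energy identity}

Fix $g\in C_c^\infty((-2,2))$ with $0\leq g\leq1$ and $g=1$ on $[-1,1]$. For $W>0$, put $g_W:=g(\psi/W)$. By \eqref{eq:psi},
\begin{equation}\label{eq:gW}
u\cdot\nabla g_W=0,\qquad|\nabla g_W|\lesssim W^{-1}r|b|\,\mathbf 1_{\{W\leq|\psi|<2W\}}.
\end{equation}

\begin{Lem}\label{lem:identity}
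Let $u$ be a smooth axisymmetric solution of \eqref{eq:NS} in $L^6(\R^3)$. For all $R,W>0$,
\begin{equation}\label{eq:identity}
\int g_W\varphi_R|\omega|^2\,dx=I_1+I_2+I_3,
\end{equation}
where
\[
I_1=\int\varphi_R\nabla\Phi\cdot\nabla g_W\,dx,\quad
I_2=\int g_W\nabla\Phi\cdot\nabla\varphi_R\,dx,\quad
I_3=-\int\Phi g_W\,b\cdot\nabla\varphi_R\,dx .
\]
In addition,
\begin{equation}\label{eq:Lamb}
I_1+I_2=-\int(u\times\omega)\cdot\nabla(g_W\varphi_R)\,dx
\end{equation}
and
\begin{equation}\label{eq:I3}
|I_3|\lesssim\frac WR\int_{A_R}\frac{|\nabla\Phi|}r\,dx .
\end{equation}
\end{Lem}

\begin{proof}
To get \eqref{eq:identity}, test $\LL\Phi=|\omega|^2$ with $g_W\varphi_R$ and use \eqref{eq:gW}. Formula \eqref{eq:Lamb} follows from \eqref{eq:Phi}, because $\curl\omega$ is divergence free.

For \eqref{eq:I3}, let $f:=\int_0^\psi g(c/W)\,dc$. Then $|f|\leq2W$, $f=0$ on the axis, $\partial_rf=g_Wru_z$ and $\partial_zf=-g_Wru_r$. Integrating by parts in the half-plane, we get
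\begin{align*}
I_3&=-2\pi\iint\Phi\,(\partial_rf\,\partial_z\varphi_R-\partial_zf\,\partial_r\varphi_R)\,dr\,dz\\
&=2\pi\iint f\,(\partial_r\Phi\,\partial_z\varphi_R-\partial_z\Phi\,\partial_r\varphi_R)\,dr\,dz,
\end{align*}
and \eqref{eq:I3} follows.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} (c) and Corollary \ref{cor:signs}}

\begin{proof}[Proof of Theorem \ref{thm:main} \textup{(c)}]
Let $\beta=\frac{3+\sigma}2$ and
\[
a_j:=2^{\beta j}\sup_{|x|\geq2^j}|\omega(x)|,\qquad j\geq0 .
\]
The supremum is nonincreasing in the radius, so the hypothesis gives $\sum a_j^2<\infty$. By Lemma \ref{lem:BS}, $|u|\leq2^{(1-\beta)j}d_j$ on $A_{2^j}$, with $\sum d_j^2<\infty$. In particular, $u\in L^6(\R^3)$ and $|u|\lesssim(1+|x|)^{-1/2}$. Lemmas \ref{lem:pressure} and \ref{lem:CZ} then give
\begin{equation}\label{eq:Phi-crude}
\Phi(x)\lesssim|x|^{-1}\log(\ee+|x|),\qquad|x|\geq2 .
\end{equation}
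With $c_j:=a_jd_j$, we also have
\begin{equation}\label{eq:Lamb-decay}
|u\times\omega|\leq2^{-(2+\sigma)j}c_j\quad\text{on }A_{2^j},\qquad\sum_{j\geq0}c_j<\infty .
\end{equation}

Fix $J\geq1$ and choose $W>\sup_{B_{2^J}}|\psi|$, so that $g_W=1$ on $B_{2^J}$. By \eqref{eq:gW}, Lemma \ref{lem:coarea} and \eqref{eq:length},
\[
\int_{A_{2^j}}|\nabla g_W|\,dx\lesssim\frac{2^j}W\,\ell(2^{j+1})\,W\lesssim2^{(2+\sigma)j}.
\]
The constant does not depend on $W$. Take $R=2^n$ with $n\geq J$. From \eqref{eq:Lamb} and \eqref{eq:Lamb-decay},
\[
|I_1+I_2|\leq\int|u\times\omega|\bigl(|\nabla g_W|+|\nabla\varphi_R|\bigr)dx\lesssim\sum_{j\geq J}c_j+c_n .
\]
By \eqref{eq:Phi-crude} and Lemma \ref{lem:coarea}, $|I_3|\lesssim WR^{\sigma-1}\log(\ee+R)$. Letting $n\to\infty$ in \eqref{eq:identity} with $J$ and $W$ fixed, we obtain
\[
\int_{B_{2^J}}|\omega|^2\,dx\lesssim\sum_{j\geq J}c_j .
\]
Finally let $J\to\infty$. Then $\omega\equiv0$, and so $u\equiv0$.
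\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:signs}]
Recall that $\partial_r\psi=ru_z$ and $\partial_z\psi=-ru_r$. Each horizontal or vertical line of the half-plane therefore splits into at most $N+1$ intervals on which $\psi$ is monotone. For every Borel function $k\geq0$, it follows that
\[
\int_{-R}^R\int_0^Rk(\psi)\bigl(|\partial_r\psi|+|\partial_z\psi|\bigr)\,dr\,dz\leq3(N+1)R\int_\R k(c)\,dc .
\]
By the coarea formula, $\ell(R)\leq3(N+1)R$. Apply Theorem \ref{thm:main} with $\sigma=0$. The stated bound on $\omega$ implies condition (c) because $2\gamma>1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:head}}

\begin{proof}[Proof of Theorem \ref{thm:head}]
Under either hypothesis,
\begin{equation}\label{eq:gradPhi}
\|\nabla\Phi\|_{L^2(A_\rho)}\lesssim\rho^{-2/3},\qquad\rho\geq1 .
\end{equation}
Under \eqref{eq:gradQ-decay} this follows by integration. Under \eqref{eq:Q-decay} it follows from Lemma \ref{lem:levels} with $v=\Phi$, $h=|\omega|^2$ and $t=C\rho^{-4/3}$.

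Fix $\delta>0$. We apply Lemma \ref{lem:identity} with
\[
R=2^n,\qquad W=\delta R^{7/6},
\]
and let $n\to\infty$. Since $g_W\varphi_R\to1$ pointwise, the left-hand side of \eqref{eq:identity} tends to $\int|\omega|^2$.

\smallskip
\noindent\underline{\textbf{Estimates of $I_1$ and $I_2$.}}
For large $n$, $\nabla g_W$ vanishes on $B_1$. By \eqref{eq:gW} and Lemma \ref{lem:tube},
\[
\|\nabla g_W\|_{L^2(A_{2^j})}^2\lesssim\frac{2^j}{W^2}\int_{B_{2^{j+1}}\cap\{|\psi|<2W\}}r|b|^2\,dx\lesssim\frac{2^{5j/2}}W\,\varepsilon(2^{j+1}).
\]
Together with \eqref{eq:gradPhi}, this gives
\[
|I_1|\lesssim W^{-1/2}\sum_{j=0}^n2^{7j/12}\varepsilon(2^{j+1})^{1/2}
=\delta^{-1/2}\sum_{j=0}^n2^{-7(n-j)/12}\varepsilon(2^{j+1})^{1/2}\longrightarrow0 .
\]
Also $|I_2|\lesssim R^{1/2}\|\nabla\Phi\|_{L^2(A_R)}\lesssim R^{-1/6}\to0$.

\smallskip
\noindent\underline{\textbf{Estimate of $I_3$.}}
Note that $\int_{B_{2R}}r^{-1}dx\sim R^2$. Under \eqref{eq:Q-decay}, the Cauchy--Schwarz inequality and Lemma \ref{lem:tube} give
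\[
|I_3|\lesssim R^{-7/3}\int_{B_{2R}\cap\{|\psi|<2W\}}|b|\,dx
\lesssim R^{-7/3}\bigl(\varepsilon(2R)WR^{3/2}\bigr)^{1/2}R=\bigl(\delta\,\varepsilon(2R)\bigr)^{1/2}\longrightarrow0 .
\]
Under \eqref{eq:gradQ-decay}, we use \eqref{eq:I3} instead:
\[
|I_3|\lesssim\frac WR\,R^{-13/6}R^2=\delta .
\]

In both cases $\int|\omega|^2\lesssim\delta$. Since $\delta>0$ is arbitrary, $\omega\equiv0$, and hence $u\equiv0$.
\end{proof}

\appendix

\section{Auxiliary estimates}\label{sec:appendix}

The first lemma converts decay of the velocity into decay of the pressure.

\begin{Lem}\label{lem:CZ}
Let $0<m<3$. Suppose that $f\in C^1(\R^3)$ has a bounded gradient and that $|f(x)|\lesssim(1+|x|)^{-m}$. Then
\[
|\mathcal R_i\mathcal R_jf(x)|\lesssim|x|^{-m}\log(\ee+|x|),\qquad|x|\geq2 .
\]
\end{Lem}

\begin{proof}
Up to a constant multiple of $f$, the function $\mathcal R_i\mathcal R_jf$ is the principal value convolution of $f$ with a kernel $K$. This kernel has zero mean on spheres and satisfies $|K(y)|\lesssim|y|^{-3}$. Let $\rho=|x|$, and split the integral into three regions.

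On $|x-y|<\rho^{-3}$, we may replace $f(y)$ by $f(y)-f(x)$, and the contribution is $O(\rho^{-3})$. On $\rho^{-3}\leq|x-y|<\rho/2$, we have $|f(y)|\lesssim\rho^{-m}$, and the contribution is $O(\rho^{-m}\log\rho)$. On the rest, $|x-y|\gtrsim\rho+|y|$, and the contribution is at most
\[
C\int_{\R^3}(\rho+|y|)^{-3}|y|^{-m}\,dy\lesssim\rho^{-m}.\qedhere
\]
\end{proof}

The second lemma converts decay of the vorticity into decay of the velocity.

\begin{Lem}\label{lem:BS}
Let $u$ be a smooth solution of \eqref{eq:NS}, and let $\frac32\leq\beta<2$. Suppose that $|\omega|\leq2^{-\beta j}a_j$ on $A_{2^j}$ for all $j\geq0$, where $\sum a_j^2<\infty$. Then $|u|\leq2^{(1-\beta)j}d_j$ on $A_{2^j}$ for all $j\geq0$, where $\sum d_j^2<\infty$.
\end{Lem}

\begin{proof}
Put $a_{-1}:=\sup_{B_1}|\omega|$, and regard $B_1$ as the shell of index $-1$. Let
\[
v(x):=\frac1{4\pi}\int_{\R^3}\frac{\omega(y)\times(x-y)}{|x-y|^3}\,dy ,
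\]
and take $x\in A_{2^j}$. A shell of index $k\leq j-2$ contributes at most $C2^{-2j}2^{(3-\beta)k}a_k$. A shell of index $k\geq j-1$ contributes at most $C2^{(1-\beta)k}a_k$. Both $3-\beta$ and $\beta-1$ are at least $\frac12$. So the integral converges absolutely, and
\[
2^{(\beta-1)j}|v(x)|\leq C\sum_{k\geq-1}2^{-|j-k|/2}a_k=:d_j .
\]
By Young's inequality, $\sum d_j^2<\infty$. Finally, $-\Delta v=\curl\omega=-\Delta u$ in the sense of distributions. Thus $u-v$ is harmonic and tends to zero at infinity, so $u=v$.
\end{proof}

\end{document}
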